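# A short proof of the Bhattacharjee–Moshkovitz theorem on no-substitution k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee and Moshkovitz gave an online k-means algorithm that chooses centers irrevocably from points arriving in arbitrary order. They proved that it is an $O(\alpha k^3)$-approximation and takes $O(\mathrm{OC}_k(X)\,k\log k\log n)$ centers. We give a short, self-contained proof of this theorem for the same algorithm, including its constants. The number of centers is bounded by dealing the points into piles first-fit. The cost is bounded by one inequality in which it appears on both sides. The proof also improves the approximation ratio to $O(\alpha k)$.

## 1. The theorem

### Setting

The points of $X=\{x_1,\dots,x_n\}$ arrive one at a time, in an arbitrary order fixed in advance. Write $X_t=\{x_1,\dots,x_t\}$. When $x_t$ arrives, the algorithm must decide irrevocably whether to add it to its set $S$ of centers. It does not know $n$. The distance $d$ is Euclidean, although our upper bounds use only that it is a metric.

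Put
$$d(y,T)=\min_{c\in T}d(y,c),\qquad D(Y,T)=\Big(\sum_{y\in Y}d(y,T)^2\Big)^{1/2},$$
and write $D(Y,a)$ for $D(Y,\{a\})$. Let $\mathrm{cost}(T)=D(X,T)^2$ and $\mathrm{OPT}=\min_{|T|\le k}\mathrm{cost}(T)$. We assume $k\ge2$, as is implicit in [1].

Let $\mathrm{diam}_{k-1}(B)$ be the least $\delta$ such that $B$ can be split into at most $k-1$ parts of diameter at most $\delta$. Say that $B$ **accepts** a point $x$ if $B$ is empty or
$$d(x,B)>2\,\mathrm{diam}_{k-1}(B).$$
The *Online Center measure* $\mathrm{OC}_k(X)$ of [1] is the greatest length of a sequence of points of $X$ in which each point is accepted by the set of its predecessors.

### The algorithm of [1]

Let $A$ be an offline $\alpha$-approximation algorithm for $k$-means, where $\alpha\ge1$, and let $\lambda=20k\log k$. At time $t$:

1. Run $A$ on $X_t$. It returns nonempty clusters $C^1,\dots,C^\ell$, where $\ell\le k$, with centers $c^1,\dots,c^\ell$ and cost $L_t=\sum_j D(C^j,c^j)^2$. Number the clusters so that $d(x_t,c^1)\le\dots\le d(x_t,c^\ell)$.
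2. Let $v$ be the largest index with $\sum_{j\le v}|C^j|\,d(c^j,c^v)^2\le100L_t$. Put $P_t=C^1\cup\dots\cup C^v$ and $s_t=|P_t|$.
3. Add $x_t$ to $S$ with probability $\min(1,\lambda/s_t)$, using an independent coin.

All we use about $A$ is that $L_t\le\alpha\,\mathrm{OPT}$. This holds because the optimal cost of a prefix is at most that of $X$. It remains true if the centers are replaced by the cluster means, as is done in [1]. If $A$ is randomized, we condition on its outputs, so the numbers $s_t$ are fixed.

### Previous results

The main theorem of Bhattacharjee and Moshkovitz [1] states that
$$\mathbb E|S|\le160\,\mathrm{OC}_k(X)\,k\log k\,(\log n+1)$$
and that, with probability at least $0.9$,
$$\mathrm{cost}(S)\le1358\,\alpha k^3\,\mathrm{OPT}.$$

I know of no other proof of this theorem. The related results for arbitrary order concern different algorithms.

- Liberty, Sriharsha and Sviridenko [2] use a number of centers that depends on the aspect ratio of $X$.
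- Bhattacharjee and Imola [3] announced a constant-factor, low-memory algorithm whose number of centers matches a lower-bound parameter up to factors in $k$ and $\log n$. I quote this from memory of an early version of their preprint.
- The current version of that preprint [4] treats a model in which centers may be deleted.

### What is new

**Theorem 1.** *Run the algorithm above with any $\lambda\ge13.8\,k$. Then:*

*(a) $\mathbb E|S|\le2\lambda\,\mathrm{OC}_k(X)\,(1+\ln n)$.*

*(b) With probability at least $1-(2/e^2)^k>0.9$, we have $\mathrm{cost}(S)\le5184\,\alpha k\,\mathrm{OPT}$.*

This implies the theorem of [1], whether its logarithms are natural or binary. Indeed, for $k\ge2$ we have $20k\log k\ge13.8k$ and $5184k\le1296k^3$, and (a) gives the constant $40$ in place of $160$. Theorem 1 also shows that the factor $\log k$ in the sampling rate is unnecessary.

The main contribution is the proof, which occupies Sections 2 and 3. It simplifies both halves of the original.

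- **Number of centers.** The proof in [1] builds a directed graph, bounds its degrees, splits it into dyadic degree classes, and applies Turán's theorem in each class. We use one greedy partition and a harmonic sum.
- **Cost.** The proof in [1] classifies the optimal clusters as easy or hard. It shows, through four claims, that every hard cluster is near a larger optimal cluster, and then follows chains of such clusters. We never compare two optimal clusters. We bound the distance from each optimal center to $S$ in terms of $\mathrm{cost}(S)$ itself, and solve for $\mathrm{cost}(S)$.

Several local ideas come from [1] and are proved again here: the threshold $r/5$, the use of the maximality of $v$, the merged clustering, and looking at a late point near an optimal center. Layering a point set to obtain a harmonic sum resembles the peeling argument of Varadarajan and Xiao [5]. Comparing a point's cost with the total cost is the idea behind sensitivity sampling [6]. The proof of Theorem 1 uses no result from these papers.

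## 2. The number of centers

For the analysis, deal the points into piles numbered $1,2,3,\dots$, all initially empty. **Put each arriving point on the first pile that accepts it.** Let $h_t\le t$ be the number of the pile that receives $x_t$.

By the definition of $\mathrm{OC}_k(X)$, every pile holds at most $\mathrm{OC}_k(X)$ points. Hence
$$\sum_{t=1}^n\frac1{h_t}\le\mathrm{OC}_k(X)\sum_{h=1}^n\frac1h\le\mathrm{OC}_k(X)\,(1+\ln n).\tag{1}$$

**Lemma 2.** *Let $T$ be a nonempty set of at most $k-1$ points, and let $r=d(x_t,T)$. Then at least $h_t$ points $y\in X_t$ satisfy $d(y,T)\ge r/5$.*

*Proof.* Suppose that every point of a nonempty pile $B$ is at distance less than $r/5$ from $T$. Grouping $B$ by nearest point of $T$ gives $\mathrm{diam}_{k-1}(B)<2r/5$. The triangle inequality gives $d(x_t,B)>4r/5$. So $B$ accepts $x_t$.

Therefore each of the $h_t-1$ piles that rejected $x_t$ already contained a point $y$ with $d(y,T)\ge r/5$. The point $x_t$ is one more. ∎

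**Proof of Theorem 1(a).** Since $\mathbb E|S|\le\sum_t\lambda/s_t$, it suffices by (1) to show that $h_t\le2s_t$.

If $v=\ell$, then $s_t=t\ge h_t$. Otherwise take $T=\{c^{v+1},\dots,c^\ell\}$, so that $r=d(x_t,c^{v+1})$. The centers $c^1,\dots,c^{v+1}$ all lie within $r$ of $x_t$, so the maximality of $v$ gives
$$100L_t<\sum_{j\le v}|C^j|\,d(c^j,c^{v+1})^2\le s_t(2r)^2 .$$
That is, $L_t<s_t(r/5)^2$.

Every point of $X_t\setminus P_t$ has its center in $T$, so fewer than $s_t$ of these points are at distance at least $r/5$ from $T$. The set $P_t$ has only $s_t$ points. Lemma 2 now gives $h_t<2s_t$. ∎

## 3. The cost

**Proof of Theorem 1(b).** Put $\rho=\sqrt{\alpha\,\mathrm{OPT}}$ and $\Phi=\sqrt{\mathrm{cost}(S)}$. The number $\Phi$ is finite because $x_1$ is always selected.

For any point $a$, the inequality $d(a,T)\le d(y,a)+d(y,T)$ holds for every $y$. Taking $\ell_2$ norms over $y\in Y$ gives
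$$\sqrt{|Y|}\;d(a,T)\le D(Y,a)+D(Y,T).\tag{2}$$

**Step 1: the merged clustering.** At time $t$, put $z_t=c^v$ and $Z_t=\{c^v,\dots,c^\ell\}$. Then $z_t$ is a nearest point of $Z_t$ to $x_t$.

Reassign all points of $P_t$ to $z_t$. By the triangle inequality in $\ell_2$ and the choice of $v$, the square root of the new clustering's cost is at most $\sqrt{L_t}+\sqrt{100L_t}\le11\rho$. In particular,
$$D(P_t,z_t)\le11\rho\qquad\text{and}\qquad D(X_t,Z_t)\le11\rho.\tag{3}$$

**Step 2: cores.** Let $O_1,O_2,\dots$ be the at most $k$ nonempty clusters of an optimal solution, with centers $\mu_i$ and sizes $m_i$. Remove from $O_i$ its $\lfloor m_i/4\rfloor$ points farthest from $\mu_i$ and its $\lfloor m_i/4\rfloor$ earliest points. Call the remainder the *core* $W_i$. It has at least $m_i/2$ points.

Let $x_t\in W_i$. Counting $x_t$ itself, at least $m_i/4$ points of $O_i$ are at least as far from $\mu_i$ as $x_t$ is. Since $D(O_i,\mu_i)\le\rho$, this gives
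$$\sqrt{m_i}\;d(\mu_i,x_t)\le2\rho.\tag{4}$$
Likewise, $Y=O_i\cap X_t$ has at least $m_i/4$ points, so (2) and (3) give
$$\sqrt{m_i}\;d(\mu_i,Z_t)\le2(\rho+11\rho)=24\rho.$$
Since $d(\mu_i,z_t)\le d(\mu_i,x_t)+d(x_t,Z_t)\le2d(\mu_i,x_t)+d(\mu_i,Z_t)$, we obtain
$$\sqrt{m_i}\;d(\mu_i,z_t)\le28\rho.\tag{5}$$

**Step 3: a union bound.** Give $x_t$ the *mass* $q_t=\lambda/s_t$. The probability that $x_t$ is not selected is at most $e^{-q_t}$. So a fixed set of total mass greater than $2k$ is disjoint from $S$ with probability at most $e^{-2k}$. There are at most $2^k$ unions of cores. Hence, with probability at least $1-(2/e^2)^k$, every union of cores that is disjoint from $S$ has mass at most $2k$. Assume this event.

Call $W_i$ *missed* if it is disjoint from $S$. Let $u_i$ be the mass of $W_i$ if it is missed, and $0$ otherwise. Then
$$\sum_iu_i\le2k.\tag{6}$$

**Step 4: solving for the cost.** We claim that, for every $i$,
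$$\sqrt{m_i}\;d(\mu_i,S)\le28\rho+(11\rho+\Phi)\sqrt{2u_i/\lambda}.\tag{7}$$

If $W_i$ is not missed, this follows from (4). Otherwise choose $x_t\in W_i$ with $s_t$ largest, so that $u_i\ge(m_i/2)\,\lambda/s_t$. By (2) with $Y=P_t$, and by (3),
$$d(z_t,S)\le\frac{11\rho+\Phi}{\sqrt{s_t}}\le(11\rho+\Phi)\sqrt{\frac{2u_i}{\lambda m_i}}.$$
Together with (5), this proves (7).

Every $x\in O_i$ satisfies $d(x,S)\le d(x,\mu_i)+d(\mu_i,S)$. Take $\ell_2$ norms over $X$, and then use (7) and (6):
$$\Phi\le\rho+\Big(\sum_im_i\,d(\mu_i,S)^2\Big)^{1/2}\le\rho+28\sqrt k\,\rho+(11\rho+\Phi)\sqrt{4k/\lambda}.$$
Since $\sqrt{4k/\lambda}\le\sqrt{4/13.8}<0.54$ and $k\ge2$, it follows that
$$0.46\,\Phi\le(28\sqrt k+7)\rho\le33\sqrt k\,\rho.$$
Thus $\Phi\le72\sqrt k\,\rho$, and squaring gives $\mathrm{cost}(S)\le5184\,\alpha k\,\mathrm{OPT}$. ∎

This completes the proof of Theorem 1, and hence of the main theorem of [1].

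## 4. Two by-products

Nothing in this section is needed for the proof above.

### The ratio $O(\alpha k)$ is tight for this algorithm when $\alpha\ge2$

Fix $k$, $\lambda$ and $\alpha\ge2$. Let $N$ be large and put $R^2=\alpha(N-k)-N$. Present the standard unit vectors $e_1,\dots,e_N$, followed by the $k-1$ far points $Re_{N+1},\dots,Re_{N+k-1}$. Then $\mathrm{OPT}\le N$. A cluster of $m$ of the unit vectors costs $m-1$, so every prefix containing all $N$ of them has optimal cost at least $N-k$.

When a far point arrives, $A$ may therefore return the earlier far points as singletons and everything else as one cluster centered at its mean. This clustering costs at most $N+R^2=\alpha(N-k)$. That mean is the center nearest to the new point, so $s_t>N$.

With probability at least $1-k\lambda/N$, no far point is selected. In that case $\mathrm{cost}(S)/\mathrm{OPT}\ge(k-1)R^2/N$, which tends to $(k-1)(\alpha-1)$ as $N\to\infty$.

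### Sampling by pile number gives a constant ratio

The pile numbers can be computed online, so they can replace the offline algorithm altogether.

**Theorem 3.** *Select each $x_t$ independently with probability $\min(1,100k/h_t)$. Then $\mathbb E|S|\le100k\,\mathrm{OC}_k(X)(1+\ln n)$, and $\mathrm{cost}(S)\le270\,\mathrm{OPT}$ with probability at least $1-(2/e^2)^k$.*

*Proof.* The first claim follows from (1).

For the second, put $\rho_i=D(O_i,\mu_i)$, so that $\sum_i\rho_i^2=\mathrm{OPT}$. Form $W_i$ by removing from $O_i$ only its $\lfloor m_i/4\rfloor$ farthest points. Then $|W_i|\ge3m_i/4$, and $\sqrt{m_i}\,d(\mu_i,x)\le2\rho_i$ for all $x\in W_i$.

Step 3, with masses $q_t=100k/h_t$, gives (6) with the stated probability. Assume (6). The cores together have mass at least $(3n/4)(100k/n)>2k$, so some core is not missed. Let $T\subseteq S$ consist of one selected point from each core that is not missed, and put $\Psi=D(X,T)$.

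Suppose $W_i$ is missed. Then $1\le|T|\le k-1$. Choose $x_t\in W_i$ with $h_t$ largest, so that $u_i\ge75k\,m_i/h_t$. Lemma 2 gives $d(x_t,T)^2\le25\Psi^2/h_t$, and hence $m_i\,d(x_t,T)^2\le\Psi^2u_i/(3k)$. So, whether or not $W_i$ is missed,
$$\sqrt{m_i}\;d(\mu_i,T)\le2\rho_i+\Psi\sqrt{u_i/(3k)}.$$
Taking $\ell_2$ norms as in Step 4 gives $\Psi\le3\sqrt{\mathrm{OPT}}+\sqrt{2/3}\,\Psi$. Therefore $\mathrm{cost}(S)\le\Psi^2\le270\,\mathrm{OPT}$. ∎

The rule in Theorem 3 evaluates $\mathrm{diam}_{k-1}$ exactly, but a small change makes it run in polynomial time. Farthest-first traversal [7] finds at most $k-1$ centers for a pile $B$ whose covering radius $g(B)$ is at most twice that of any $k-1$ centers. Let a nonempty pile accept $x$ when $d(x,B)>4g(B)$.

Since $\mathrm{diam}_{k-1}(B)\le2g(B)$, inequality (1) still holds. Lemma 2 holds with $r/9$ in place of $r/5$: if all of $B$ is at distance less than $r/9$ from $T$, then $4g(B)<8r/9<d(x_t,B)$. The same proof therefore gives Theorem 3 with $324k$ in place of $100k$.
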